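# A short proof that covering hypergraphs are eulerian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Šajna and Wagner proved that a $k$-uniform hypergraph with $k\ge3$ and at least two edges has an Euler tour if every $(k-1)$-set of vertices lies in an edge. We give a short proof that uses only elementary facts about graphs and has no exceptional small cases. A second short argument shows that it is enough for every *pair* of vertices to lie in an edge. This proves a conjecture from Wagner's thesis.

## 1. Introduction

Hypergraphs are finite. We call their edges *blocks*, and we allow repeated blocks, regarded as distinct. A *trail* is a sequence $v_0,e_1,v_1,\dots,e_t,v_t$ in which the $e_i$ are distinct blocks and $v_{i-1},v_i$ are distinct vertices of $e_i$. It is *closed* if $t\ge 2$ and $v_t=v_0$. An *Euler tour* is a closed trail using every block. An *Euler family* is a set of closed trails that together use every block exactly once. A hypergraph with exactly one block has neither.

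An *$\ell$-covering $k$-hypergraph* is a $k$-uniform hypergraph in which every $\ell$-set of vertices lies in some block.

### Previous results

The main theorem of Wagner's thesis [8] is the following.

**Theorem A** (Šajna and Wagner [6, 7, 8]). *Let $2\le\ell<k$, and let $H$ be an $\ell$-covering $k$-hypergraph with at least two blocks.*

*(a) If $\ell=k-1$, then $H$ has an Euler tour.*

*(b) In all cases, $H$ has an Euler family.*

Part (a) extends earlier results on triple systems [4, 5]. Its proof in [8], shortened in [6], reduces to $k=3$. It starts from an Euler family, whose existence Bahmanian and Šajna [1] derived from a theorem of Fleischner. It then merges the trails by a long case analysis, with separate arguments for fewer than seven vertices. Part (b) is proved in [7, 8] using Lovász's parity factor theorem.

Bahmanian and Shan [2] gave a shorter proof of (b), using Lovász's theorem and discharging. They also found Euler tours through all vertices when the order is at least a certain quadratic function of $k$ and either $\ell\ge3$ or every pair lies in at least $k$ blocks. They point out that 2-designs of index less than the block size are not covered.

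Wagner [8, Chapter 8] conjectured that an Euler tour exists in all cases of Theorem A. I know of no earlier proof of this conjecture.

### What is new

**Theorem 1.** *Let $k\ge3$, and let $H$ be a $k$-uniform hypergraph with at least two blocks in which every pair of vertices lies in a block. Then $H$ has an Euler tour.*

Under the hypotheses of Theorem A, every pair of vertices extends to an $\ell$-set. So Theorem 1 implies both parts of Theorem A, as well as the conjecture. It also shows that every 2-design with block size at least 3 and at least two blocks has an Euler tour, known in design theory as a universal cycle of rank two.

Section 3 proves the case $k=3$ and deduces Theorem A(a). Section 4, which is independent of Section 3, proves the case $k\ge4$. Neither section uses a matching or factor theorem, or any result from the papers above.

The main simplification for $k=3$ is to maximize the size of one trail, rather than minimize the number of trails. An exchange then has to keep only that trail connected, and exchanges of at most three blocks suffice.

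Several ideas are borrowed. The plan of finding an Euler family and then merging it, and the reduction to $k=3$, are from [6, 8]. So are the use of degree minimization and of exchanges around a cycle ("interchanging cycles"). Claim 1 uses the observation behind Fleury's algorithm, and Claim 4 adapts the successor argument of Chvátal and Erdős [3].

## 2. Selections

From now on, $H$ satisfies the hypotheses of Theorem 1 and has vertex set $V$.

A *selection* assigns to some of the blocks, called *used*, two distinct vertices of the block, called its *ends*. The other vertices of a used block are its *spare* vertices. We regard a selection as a loopless multigraph on $V$ whose edges are the used blocks. The words *edge*, *adjacent* and *degree* always refer to this multigraph.

A selection is *even* if all degrees are even. It is *connected* if all its edges lie in one component, so isolated vertices are allowed. By Euler's theorem for graphs, it suffices to find an even connected selection that uses every block.

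We use two other standard facts:

- Every edge of an even graph lies on a cycle, so deleting one edge does not disconnect a component.
- If a graph has exactly two vertices of odd degree, they lie in the same component.

## 3. Triples

Let $k=3$. A used triple has one spare vertex, its *apex*.

A triple *toggles* a pair $uv$ of its vertices if it is unused, or if exactly one of $u,v$ is an end of it. To perform the toggle in the first case, use the triple with ends $u,v$. In the second case, move that end to the other of $u,v$. Either way, the degree parity changes at $u$ and $v$ and nowhere else. Since a used triple has only one spare vertex, we have:

**(T)** *If distinct vertices $u,v$ are not adjacent, then every triple containing both toggles $uv$. There is at least one such triple.*

### Step 1. Some even selection uses every triple

Take an even selection with as many edges as possible (the empty selection is even). Suppose a triple $f$ is unused. Among the even selections using the same triples, choose one that minimizes $\sum_{v\in f}\deg v$. For distinct $a,b\in f$ and $x\notin f$:

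1. no triple other than $f$ toggles $ab$;
2. no two distinct triples toggle $xa$ and $xb$, respectively.

Otherwise, performing these toggles and using $f$ with ends $a,b$ would give a larger even selection.

There is a second triple, so (1) gives $V\ne f$. Also by (1), every edge with an end in $f$ has its apex outside $f$. These apexes are distinct. Indeed, two such edges with apex $x$ would toggle $xa$ and $xb$ for some $a,b\in f$. By (2) we would have $a=b$, and the two toggles would lower $\deg a$ by two, contrary to minimality. Hence

$$\text{at most }|V\setminus f|\text{ edges have an end in }f.\tag{$*$}$$

If $x\notin f$ is adjacent to neither of two vertices $a,b\in f$, then (T) and (2) show that the only triple containing $x$ and $a$ is $\{x,a,b\}$. For fixed $a$, this cannot hold for both choices of $b$. So every $x\notin f$ has a neighbour in $f$.

By $(*)$, every $x\notin f$ therefore has exactly one neighbour in $f$, and no edge has both ends in $f$. Take any $x\notin f$ and its two non-neighbours $a,b\in f$. The triple $\{x,a,b\}$ contains no adjacent pair, so it is unused. It therefore toggles $ab$, contradicting (1).

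### Step 2. Some such selection is connected

Choose an even selection using every triple, together with a component $C$ of it, so that $C$ has as many edges as possible. Let $W$ be the vertex set of $C$, so $|W|\ge2$. Call a triple *inner* if it is an edge of $C$, and *outer* otherwise. Suppose that an outer triple exists.

**(P)** *Suppose that two distinct triples toggle the same pair, or that three distinct triples toggle the three sides of a triangle, one each. If the pair or triangle has a vertex $w\in W$, then at least two of these triples are inner.*

Otherwise, perform all the toggles. The selection stays even. At most one edge of $C$ changes; this edge keeps an end in $W$, and the other edges of $C$ still connect $W$. One of the two triples toggling a pair at $w$ is outer, and it acquires the end $w$. This gives a component with more edges than $C$, which proves (P).

**Claim 1.** *The apex $y$ of an outer triple lies in $W$ and is adjacent to every other vertex of $W$. Every edge at $y$ has its apex outside $W$.*

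*Proof.* Let $e$ be the outer triple, with ends $a,a'\notin W$. By (T), all the assertions follow once we show that no triple toggles a pair $yw$ with $w\in W\setminus\{y\}$.

Suppose that $g$ does. By (T), there are triples $h,h'$ toggling $wa,wa'$, respectively. None of $g,h,h'$ is $e$, since $w\notin e$. As $g$ cannot contain all of $w,y,a,a'$, we may assume $h\ne g$. Applying (P) to the triangle $ayw$ shows that $g$ and $h$ are inner.

The apex of $g$ is $y$ or $w$, and its ends lie in $W$, so $a'\notin g$. Thus $h'\ne g$, and (P) applied to $a'yw$ shows that $h'$ is inner too. So $h$ and $h'$ are edges of $C$ at $w$. They are distinct, since their apexes are $a$ and $a'$.

Toggle $yw$ in $g$. This turns $C$ into a connected graph $C'$ whose only odd vertices are $y$ and $w$. A path from $w$ to $y$ in $C'$ misses one of $h,h'$, say $h$ by symmetry. Deleting the edges of this path leaves an even graph, so $h$ lies on a cycle and $C'-h$ is connected.

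Now toggle $wa$ in $h$ and $ay$ in $e$. The selection is even again, and both $h$ and $e$ have an end in $C'-h$. So one component contains $e$ and all the inner triples, a contradiction. ∎

**Claim 2.** *If $x\notin W$ is not isolated and $w\in W$, then only one triple contains both $x$ and $w$.*

*Proof.* By (T) and (P), two distinct triples containing $x$ and a common vertex of $W$ must both be inner. The edges at $x$ are outer, so they have distinct apexes in $W$. There are at least two such edges. By Claim 1, at least two vertices of $C$ are therefore adjacent to all the others, and so $C-w$ is connected.

If two inner triples contain $x$ and $w$, toggle $xw$ in both. The selection stays even, $C-w$ is unchanged, and every inner triple keeps an end in $C-w$. Now $x$ and its edges join this component, a contradiction. ∎

To finish, let $a$ have minimum degree among the non-isolated vertices outside $W$. Let $e$ be an edge at $a$, with apex $y\in W$. Consider any edge $g$ at $y$, with ends $y,w$ and apex $x$. Then $x\notin W$ by Claim 1, and $x\ne a$ by Claim 2.

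The vertex $x$ is adjacent to $a$. Otherwise $x\notin e$, and by (T) some triple $h\ne e$ toggles $xa$. This triple is outer, since it has two vertices outside $W$. Then $e,g,h$ violate (P) on the triangle $ayx$.

In particular, $x$ is not isolated. By Claim 2, different edges $g$ at $y$ therefore give different neighbours $x$ of $a$. Hence
$$\deg a\ \ge\ \deg y\ \ge\ |W|-1.$$
But for any one such $g$, Claims 1 and 2 show that the edges at $x$ have distinct apexes in $W\setminus\{y,w\}$. So $\deg x\le|W|-2<\deg a$, contrary to the choice of $a$. This proves Theorem 1 for $k=3$. ∎

**Proof of Theorem A(a).** Fix a set $S$ of $k-3$ vertices, and replace each block by three of its vertices outside $S$. For distinct $u,v\notin S$, some block contains $S\cup\{u,v\}$. That block has exactly three vertices outside $S$, so its triple contains $u$ and $v$. Thus the triples cover all pairs of $V\setminus S$ and have an Euler tour. Restoring the original blocks gives an Euler tour of $H$. ∎

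## 4. Larger blocks

Let $k\ge4$. First, $H$ has a closed trail. If two blocks share two vertices, they form one. Otherwise, take a block $e$, distinct $a,b\in e$, and a vertex $x\notin e$. Then $e$, a block containing $a,x$, and a block containing $b,x$ are distinct and form one.

Take an even connected selection $F$ with as many edges as possible, and suppose a block $f$ is unused. Let $A$ be the set of vertices reachable from $f$ by trails of unused blocks, so $f\subseteq A$. Put $B=V\setminus A$. Every block meeting both $A$ and $B$ is used.

Among the even connected selections using the same blocks, choose $F$ to maximize $\sum_{v\in A}\deg v$. Fix a closed trail
$$T=v_0,e_1,v_1,\dots,e_t,v_t$$
that is an Euler tour of the graph $F$, with indices taken modulo $t$.

**(Q)** *No connected selection using the same blocks as $F$ has exactly two odd vertices, both in $A$.*

Otherwise, adding a trail of unused blocks between these two vertices would give a larger even connected selection.

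**Claim 3.** *A used block with an end in $A$ has all its spare vertices in $B$. In particular, $B\neq\emptyset$.*

*Proof.* Otherwise, move that end to a spare vertex in $A$. Since $F$ has no bridge, the result is connected, contradicting (Q). It follows that no used block is contained in $A$, so $B\ne\emptyset$. ∎

Call a used block *floating* if it meets $f$ and has both ends in $B$. For each floating block $e$, fix a vertex $p(e)\in e\cap f$.

**Claim 4.** *There are at most $|B|/(k-1)$ floating blocks.*

*Proof.* For each floating $e_i$, put $R_i=e_{i+1}\setminus\{v_{i+1}\}$, a set of size $k-1$. We show that these sets lie in $B$ and are pairwise disjoint.

If $x\in R_i\cap A$, consider the trail
$$x,\ e_{i+1},\ v_{i+1},\ \dots,\ v_{i-1},\ e_i,\ p(e_i).$$
If $x\in R_i\cap R_j\cap B$ with $i\ne j$, consider the trail
$$p(e_i),\ e_i,\ v_{i-1},\ \dots,\ v_{j+1},\ e_{j+1},\ x,\ e_{i+1},\ v_{i+1},\ \dots,\ v_{j-1},\ e_j,\ p(e_j).$$
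The latter follows $T$ backwards from $e_i$ to $e_{j+1}$, and then forwards from $e_{i+1}$ to $e_j$. If either stretch is a single block, its two ends are still distinct, since one lies in $A$ and the other in $B$.

In both cases the trail uses the same blocks as $F$, starts and finishes in $A$, and has a larger degree sum on $A$. If it is open, it contradicts (Q). If it is closed, it contradicts the choice of $F$. ∎

Call a pair $(a,x)\in f\times B$ *movable* if one of the following moves is available. Each move has a *main block* $e$, one of whose original ends is designated as its *root*.

- **M1.** A block $e$ has ends $a,u$ and spare vertex $x$. Give it the ends $x,u$. The root is $a$.
- **M2.** A floating block $e$ has ends $u,x$, and $p(e)=a$. Give it the ends $u,a$. The root is $u$.
- **M3.** A block $e$ has ends $a,x$, another block $e'$ has ends $a,u$ with $u\in B$, and some vertex $z$ is spare in both. Give $e$ the ends $a,z$, and give $e'$ the ends $z,u$. The root is $a$.

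In the graph, M3 deletes the edge $ax$ and replaces the edge $au$ by the path $azu$. Every move changes the degree parity exactly at $a$ and $x$. After the move, the root is equal or adjacent to $a$.

**Claim 5.** *Each $x\in B$ lies in at most two movable pairs.*

*Proof.* Suppose $x$ lies in three, and choose a move for each. The tour $T$ traverses each main block either from its root or towards its root. Reversing $T$ if necessary, we find two moves, for $(a,x)$ and $(b,x)$ with $a\ne b$, whose main blocks are both traversed from their roots.

No block takes part in both moves. If such a block were floating, both moves would be M2, forcing $a=b$. If it were not floating, its ends would be $a$ and $b$. Both moves would then be M1, and $T$ would traverse the block both from $a$ and from $b$.

Perform both moves. The resulting selection $F'$ has exactly two odd vertices, $a$ and $b$, so they lie in the same component.

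From any non-isolated vertex of $F$, follow $T$ forwards, stopping just before first traversing one of the two main blocks. This walk ends at a root. It survives in $F'$, with a detour through $z$ wherever M3 requires one. Each root is equal or adjacent in $F'$ to $a$ or $b$. Since every block keeps one of its original ends, $F'$ is connected. This contradicts (Q). ∎

We now count the $k|B|$ pairs in $f\times B$, each of which lies in a used block. They fall into three classes.

*Movable pairs.* By Claim 5, there are at most $2|B|$.

*Non-movable pairs that lie in a floating block.* A floating block $e$ contains $|e\cap f|\,|e\cap B|\le k^2/4$ pairs of $f\times B$, and two of them are movable by M2. Since $k\ge4$,
$$\frac{k^2}{4}-2\ \le\ (k-2)^2-2\ <\ (k-1)(k-3).$$
By Claim 4, and because $B\ne\emptyset$, this class has fewer than $(k-3)|B|$ pairs.

*The remaining pairs.* For each such pair $(a,x)$, choose a block $e$ containing it. This block is not floating, so it has an end in $A$. By Claim 3, its spare vertices lie in $B$, and so $a$ is an end. Since M1 is unavailable, $x$ is the other end.

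Assign to $(a,x)$ the $k-2$ pairs $(a,z)$ with $z$ spare in $e$. These are movable by M1. No pair $(a,z)$ is assigned to two different pairs $(a,x)$ and $(a,x')$, since M3 would then make $(a,x)$ movable. So this class has at most $2|B|/(k-2)\le|B|$ pairs.

Adding the three bounds gives
$$k|B|\ <\ 2|B|+(k-3)|B|+|B|\ =\ k|B|,$$
a contradiction. Hence $F$ uses every block, which completes the proof of Theorem 1. ∎

**Remark.** Section 4 uses uniformity only through two bounds: every block has at least $k$ vertices, and every block contains at most $(k-2)^2$ pairs of $f\times B$. So for $k\ge4$, Theorem 1 remains true when the block sizes vary between $k$ and $2k-4$.

Some restriction on block sizes is necessary. The blocks $\{0,1,2\}$, $\{0,3,4\}$, $\{0,5,6\}$ and $\{1,\dots,6\}$ cover all pairs. In an Euler tour, each triple would have an end other than $0$, and that vertex would also have to be an end of the large block. The large block would then need three ends.
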